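\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\Suc}{\mathrm{S}}
\newcommand{\SNS}{\mathrm{S}^{\mathrm{NS}}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries Deterministic Broadcast Channels:\\ A Short Proof of the Limits of Non-Signaling Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider coding for a deterministic broadcast channel whose sender and two receivers share a non-signaling box. The main theorem of Fawzi and Fermé~\cite{FF23} bounds the one-shot advantage of such a box by an explicit factor, and implies that the box leaves the capacity region unchanged.

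We give a short, self-contained proof of this theorem. Both decoders are drawn uniformly at random, and the error probability is bounded by replacing independent bits by their mean, one at a time. The only tools are the concavity of $r \mapsto r^{\gamma}$ and the inequality of arithmetic and geometric means. The proof removes one of the three loss factors of the theorem, and avoids a step of the original argument that does not hold as stated. It also shows that random decoders alone give a $(1-e^{-1})^2$-approximation of the optimal code.
\end{abstract}

\section{Introduction}
In a broadcast channel~\cite{Cover72}, a single input has to carry one message to each of two receivers. The channel is deterministic when both outputs are functions of the input. The capacity region of such channels was found by Marton~\cite{Marton77} and Pinsker~\cite{Pinsker78}; see~\cite{QCP26} for a recent treatment through bipartite graphs.

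One may ask how much is gained when the parties share non-signaling correlations, which include those obtained from entanglement. With a single receiver, the capacity stays the same~\cite{Matthews12}, and the optimal success probability changes by at most a constant factor~\cite{BF18}. Fawzi and Fermé gave an analogue for deterministic broadcast channels $W$. Write $\SNS(W,k_1,k_2)$ and $\Suc(W,k_1,k_2)$ for the best success probabilities with and without assistance, when the receivers have $k_1$ and $k_2$ possible messages. Their main theorem~\cite[Theorem~5.8]{FF23} states that for $\ell_1 \leq k_1$ and $\ell_2 \leq k_2$:
\begin{equation}
  \label{eq:FF}
  \Suc(W,\ell_1,\ell_2) \geq \left(1-\frac{k_1^{k_1}e^{-k_1}}{k_1!}\right) a_1a_2\,\SNS(W,k_1,k_2) \ ,
  \quad \text{where } a_b := 1-\left(1-\frac{1}{\ell_b}\right)^{k_b} \ .
\end{equation}
They deduce that assistance does not enlarge the capacity region. Their argument passes through quotient graphs, an intermediate objective made of truncated degrees, a comparison of Bernoulli sums with Poisson variables, and the Poisson concavity ratio of~\cite{BFF21}.

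Since then, Yao and Jafar have shown that the assisted capacity region of any broadcast channel is contained in Sato's region~\cite{YJ25}, and in fact equal to it~\cite{YJ26}. Together with~\cite{Marton77,Pinsker78}, this gives another route to the statement on capacity regions, but not to the one-shot inequality~\eqref{eq:FF}. One-shot achievability bounds for broadcast channels are also known from mutual covering lemmas~\cite{LCV15,LYV19}, which are not stated in terms of $\SNS$. We know of no argument for~\eqref{eq:FF} other than the original one.

\paragraph{Contributions}
We prove~\eqref{eq:FF} without its first factor and with no restriction on $\ell_1,\ell_2$; see Theorem~\ref{theo:main}. We read weights off the non-signaling box, bound the error probability of a random code by an explicit function of independent bits, and replace each bit by its mean. The inequality that permits this replacement, Proposition~\ref{prop:mean}, is proved in one line of computation. No result of~\cite{FF23}, or of any other paper cited here, is used. The equality of the capacity regions and the $(1-e^{-1})^2$-approximation guarantee of~\cite{FF23} both follow at once, the latter without the submodular welfare algorithm of~\cite{Vondrak08}; see Corollaries~\ref{cor:capacity} and~\ref{cor:algo}.

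Several ingredients come from earlier work. Random binning of the outputs is the classical code for these channels (see~\cite{Cover98}), and it also underlies the argument of~\cite{FF23}. Our weights are sums of variables of the linear program of~\cite{FF23}, and we bound them in the same way. Our error estimate is modeled on the bound of Kahn~\cite{Kahn01} and of Galvin and Tetali~\cite{GT04} for independent sets in regular bipartite graphs, later extended to irregular graphs in~\cite{SSSZ19}. The closest argument is the proof of that bound by Lubetzky and Zhao~\cite{LZ15}, who condition on one side of the graph and apply Finner's generalized Hölder inequality~\cite{Finner92}. What we add is the use of this type of estimate for the coding problem, and a direct proof of it that accepts the fractional weights produced by a box.

\paragraph{Organization}
Section~\ref{section:prelim} contains the definitions and the elementary inequality that we need. Section~\ref{section:main} proves the theorem and its corollaries, and then compares the proof with the original one.

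\section{Preliminaries}
\label{section:prelim}
All alphabets are finite. We write $[k] := \{1,\ldots,k\}$ and use the convention $0^0 = 1$.

\subsection{Deterministic Broadcast Channel Coding}
A deterministic broadcast channel $W$ is a pair of maps $W_1 : \mathcal{X} \to \mathcal{Y}_1$ and $W_2 : \mathcal{X} \to \mathcal{Y}_2$. The letters $u$ and $v$ denote elements of $\mathcal{Y}_1$ and $\mathcal{Y}_2$ respectively. A code with $\ell_1$ and $\ell_2$ messages consists of an encoder $e : [\ell_1]\times[\ell_2] \to \mathcal{X}$ and of decoders $d_b : \mathcal{Y}_b \to [\ell_b]$ for $b \in \{1,2\}$. It succeeds on the message pair $i = (i_1,i_2)$ if $x = e(i)$ satisfies:
\begin{equation}
  \label{eq:success}
  d_1(W_1(x)) = i_1 \quad \text{and} \quad d_2(W_2(x)) = i_2 \ .
\end{equation}
Its success probability is the fraction of pairs on which it succeeds, and $\Suc(W,\ell_1,\ell_2)$ is the maximum of this fraction over all codes. A randomized code is a mixture of such codes, so it cannot do better.

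\subsection{Non-Signaling Assistance}
A non-signaling box with $k_1$ and $k_2$ messages is a conditional distribution $P(x\,j_1j_2|i\,u\,v)$. The sender enters $i \in [k_1]\times[k_2]$ and obtains $x \in \mathcal{X}$, while the receivers enter $u$ and $v$ and obtain $j_1 \in [k_1]$ and $j_2 \in [k_2]$. The requirement is that summing over the output of any party removes the dependence on that party's input. Hence the marginals $P(j_1j_2|u\,v)$, $P(x\,j_1|i\,u)$, $P(j_1|u)$ and $P(x|i)$ are well defined. The assisted success probability is:
\begin{equation}
  \label{eq:SNS}
  \SNS(W,k_1,k_2) := \max_P \ \frac{1}{k_1k_2}\sum_{i,x} P\big(x\,i_1i_2\,\big|\,i\,W_1(x)\,W_2(x)\big) \ .
\end{equation}
Every code is a box, and each term of the sum is at most $P(x|i)$, so $\Suc(W,k_1,k_2) \leq \SNS(W,k_1,k_2) \leq 1$.

\subsection{Capacity Regions}
Let $W^{\otimes n}$ be the deterministic channel that applies $W$ to each of $n$ inputs. The region $\mathcal{C}(W)$ is the closure of the set of nonnegative pairs $(R_1,R_2)$ for which $\Suc(W^{\otimes n},\lceil 2^{nR_1}\rceil,\lceil 2^{nR_2}\rceil) \to 1$ as $n \to \infty$. Replacing $\Suc$ by $\SNS$ defines $\mathcal{C}^{\mathrm{NS}}(W)$.

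\subsection{Replacing a Random Bit by Its Mean}
For $\theta,\gamma \in [0,1]$ and $r \geq 0$, the concavity of $r \mapsto r^{\gamma}$ gives:
\begin{equation}
  \label{eq:concave}
  1-\theta+\theta r^{\gamma} \leq (1-\theta+\theta r)^{\gamma} \ .
\end{equation}
For $r_u,\gamma_u \geq 0$ with $\sum_u \gamma_u \leq 1$, the weighted inequality of arithmetic and geometric means, with the remaining weight $1-\sum_u\gamma_u$ placed on the number $1$, gives:
\begin{equation}
  \label{eq:AMGM}
  \prod_u r_u^{\gamma_u} \leq 1+\sum_u \gamma_u(r_u-1) \ .
\end{equation}

\begin{proposition}
  \label{prop:mean}
  Let $f(r) := \prod_u \left(c+z_u r^{w_u}\right)^{1/k}$ be a finite product with $k > 0$, $c,z_u \geq 0$, $w_u \in [0,1]$ and $\sum_u w_u \leq k$. If $\xi \in \{0,1\}$ is a random bit of mean $t$, then $\E[f(\xi)] \leq f(t)$.
\end{proposition}
\begin{proof}
  If $t = 0$, then $\xi = t$ almost surely. If $t > 0$ and $f(t) = 0$, then $f$ vanishes identically. Otherwise, let $\theta_u := z_ut^{w_u}/(c+z_ut^{w_u}) \in [0,1]$. By~\eqref{eq:concave} and then~\eqref{eq:AMGM}:
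  \[
    \frac{f(\xi)}{f(t)}
    = \prod_u \left(1-\theta_u+\theta_u\Big(\frac{\xi}{t}\Big)^{w_u}\right)^{\frac{1}{k}}
    \leq \prod_u \left(1-\theta_u+\theta_u\frac{\xi}{t}\right)^{\frac{w_u}{k}}
    \leq 1+\left(\frac{\xi}{t}-1\right)\sum_u \frac{\theta_uw_u}{k} \ .
  \]
  The right-hand side has expectation $1$.
\end{proof}

\section{Non-Signaling Assistance for Deterministic Channels}
\label{section:main}
\subsection{The Success Probability of Random Decoders}

\begin{definition}[Random code]
  Choose all the values $d_1(u) \in [\ell_1]$ and $d_2(v) \in [\ell_2]$ independently and uniformly. For each message pair $i$, let $e(i)$ be an input satisfying~\eqref{eq:success} if there is one, and an arbitrary input otherwise.
\end{definition}

\begin{theorem}
  \label{theo:main}
  Let $W$ be a deterministic broadcast channel and let $k_1,k_2,\ell_1,\ell_2$ be positive integers. Put $s := \SNS(W,k_1,k_2)$ and $a_b := 1-(1-1/\ell_b)^{k_b}$. The expected success probability of the random code is at least $1-(1-a_1a_2)^s \geq a_1a_2s$. In particular:
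  \[
    \Suc(W,\ell_1,\ell_2) \geq \left(1-\left(1-\frac{1}{\ell_1}\right)^{k_1}\right)\left(1-\left(1-\frac{1}{\ell_2}\right)^{k_2}\right)\SNS(W,k_1,k_2) \ .
  \]
\end{theorem}

This implies~\eqref{eq:FF}, whose additional factor is smaller than $1$.

\begin{corollary}
  \label{cor:capacity}
  If $W$ is deterministic, then $\mathcal{C}^{\mathrm{NS}}(W) = \mathcal{C}(W)$.
\end{corollary}
\begin{proof}
  Suppose that $\SNS(W^{\otimes n},k_1,k_2) \to 1$ for $k_b = \lceil 2^{nR_b}\rceil$. Fix $\lambda \in (0,1)$ and let $\ell_b = \lceil 2^{n\lambda R_b}\rceil$. If $R_b > 0$, then $a_b \geq 1-e^{-k_b/\ell_b} \to 1$. If $R_b = 0$, then $a_b = 1$. Theorem~\ref{theo:main} thus gives $\Suc(W^{\otimes n},\ell_1,\ell_2) \to 1$, so $(\lambda R_1,\lambda R_2) \in \mathcal{C}(W)$. Letting $\lambda \to 1$ and taking closures, we get $\mathcal{C}^{\mathrm{NS}}(W) \subseteq \mathcal{C}(W)$. The reverse inclusion follows from $\Suc \leq \SNS$.
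\end{proof}

\begin{corollary}
  \label{cor:algo}
  If $W$ is deterministic, a randomized algorithm finds a code with expected success probability at least $(1-e^{-1})^2\,\Suc(W,k_1,k_2)$, in time polynomial in $k_1$, $k_2$ and the alphabet sizes.
\end{corollary}
\begin{proof}
  Output the random code with $\ell_b = k_b$, finding each $e(i)$ by scanning $\mathcal{X}$. The guarantee follows from Theorem~\ref{theo:main}, since $a_b \geq 1-e^{-1}$ and $\SNS \geq \Suc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  We extract weights from an optimal box, use them to bound the error probability given $d_2$, and then average over $d_2$.
  \begin{enumerate}
  \item Let $P$ attain the maximum in~\eqref{eq:SNS}. With $i$ ranging over $[k_1]\times[k_2]$, define:
    \[
      w_{uv} := \sum_i \ \sum_{x \,:\, W_1(x)=u,\, W_2(x)=v} P(x\,i_1i_2|i\,u\,v) \ ,
      \qquad \text{so that} \quad \sum_{u,v} w_{uv} = k_1k_2s \ .
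    \]
    Passing to marginals, and noting that each $x$ contributes to only one pair $(u,v)$, we get:
    \[
      w_{uv} \leq \sum_i P(i_1i_2|u\,v) = 1 \ ,
      \qquad
      D_u := \sum_v w_{uv} \leq \sum_{i,x} P(x\,i_1|i\,u) = \sum_{i_1,i_2} P(i_1|u) = k_2 \ .
    \]
    Exchanging the two receivers gives $\sum_u w_{uv} \leq k_1$.

  \item Fix a message pair $(i_1,i_2) \in [\ell_1]\times[\ell_2]$. Let $\xi_v$ be $0$ if $d_2(v) = i_2$ and $1$ otherwise. These bits are independent, with mean $t := 1-1/\ell_2$. Call $u$ \emph{good} if $w_{uv} > 0$ and $\xi_v = 0$ for some $v$. Then $\prod_v \xi_v^{w_{uv}}$ is $0$ if $u$ is good and $1$ otherwise.

    Whenever $w_{uv} > 0$, some input has outputs $(u,v)$. So the code succeeds on $(i_1,i_2)$ as soon as $d_1(u) = i_1$ for one good $u$. Since $1-1/\ell_1 = (1-a_1)^{1/k_1}$, the probability of failure given $d_2$ is at most:
    \[
      \prod_{u \text{ good}} \left(1-\frac{1}{\ell_1}\right)
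      = \prod_u \left(1-a_1+a_1\prod_v \xi_v^{w_{uv}}\right)^{\frac{1}{k_1}} =: F(\xi) \ .
    \]

  \item The last formula defines $F$ on all of $[0,1]^{\mathcal{Y}_2}$. As a function of one coordinate $\xi_v$, it has the form of Proposition~\ref{prop:mean}, with $k = k_1$, $c = 1-a_1$, $w_u = w_{uv}$ and $z_u = a_1\prod_{v' \neq v}\xi_{v'}^{w_{uv'}}$. The hypotheses hold because $w_{uv} \leq 1$ and $\sum_u w_{uv} \leq k_1$. By independence, we may therefore replace the bits by $t$, one at a time, without decreasing the expectation. As $t^{k_2} = 1-a_2$, this gives:
    \begin{align*}
      \E[F(\xi)] \leq F(t,\ldots,t)
      &= \prod_u \left(1-a_1+a_1(1-a_2)^{\frac{D_u}{k_2}}\right)^{\frac{1}{k_1}} \\
      &\leq \prod_u (1-a_1a_2)^{\frac{D_u}{k_1k_2}} && \text{by~\eqref{eq:concave}, as } D_u \leq k_2 \\
      &= (1-a_1a_2)^s \leq 1-a_1a_2s && \text{by~\eqref{eq:AMGM}, as } s \leq 1 \ .
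    \end{align*}
    This bounds the probability of failure on every message pair, which proves the theorem. \qedhere
  \end{enumerate}
\end{proof}

\begin{rk}
  The analysis is tight for the noiseless channel given by $\mathcal{X} = [k_1]\times[k_2]$ and $W_b(x_1,x_2) = x_b$. There $s = 1$, and the random code succeeds on $(i_1,i_2)$ exactly when $d_1$ takes the value $i_1$ and $d_2$ takes the value $i_2$. This has probability $a_1a_2$.
\end{rk}

\subsection{Comparison with the Original Argument}
Nothing above depends on this subsection, which refers to the arXiv version of~\cite{FF23}. Consider the bipartite graph with edges $(W_1(x),W_2(x))$, and write $N(B)$ for the set of neighbors of $B \subseteq \mathcal{Y}_2$. The second part of the original proof asserts that some partition $B_1,\ldots,B_{\ell_2}$ of $\mathcal{Y}_2$ satisfies:
\begin{equation}
  \label{eq:step}
  \frac{1}{k_1\ell_2}\sum_{j=1}^{\ell_2}\min\big(k_1,|N(B_j)|\big)
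  \geq \left(1-\frac{k_1^{k_1}e^{-k_1}}{k_1!}\right) a_2 \min\left(1,\frac{1}{k_1k_2}\sum_u \min\big(k_2,\deg(u)\big)\right) \ .
\end{equation}
To obtain this, the partition is drawn at random and $|N(B_j)|$ is compared with a Poisson variable, which is where the first factor of~\eqref{eq:FF} comes from. The comparison treats the events $u \in N(B_j)$ as independent, whereas vertices with a common neighbor give correlated events.

In fact, \eqref{eq:step} can fail. Take $\mathcal{X} = \mathcal{Y}_1 = [4]$, $\mathcal{Y}_2 = [2]$, $W_1(x) = x$, $W_2(x) = 1$ and $k_1 = k_2 = \ell_1 = \ell_2 = 2$. The left-hand side is $\frac{1}{2}$ for every partition, while the right-hand side is $\frac{3}{4}(1-2e^{-2}) > 0.54$.

The statement~\eqref{eq:FF} is nevertheless true, by Theorem~\ref{theo:main}. In our proof, these correlations are controlled by the constraint $\sum_u w_{uv} \leq k_1$. The original argument does not use this constraint, and it is the main hypothesis of Proposition~\ref{prop:mean}.

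\section{Conclusion}
A single estimate on uniformly random decoders gives the theorem of Fawzi and Fermé with a better constant, the equality of the assisted and unassisted capacity regions, and a $(1-e^{-1})^2$-approximation algorithm for deterministic broadcast channels. The noiseless channel shows that this ratio cannot be improved for uniformly random decoders. We do not know whether decoders adapted to the channel can guarantee a larger fraction of $\SNS(W,k_1,k_2)$.

\end{document}
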